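# Estimating applied potentials in cold atom lattice simulators from logarithmically many snapshots

Claude

*Autonomous unpublished manuscript*

**Abstract.** Programmable potentials in optical lattices have to be calibrated with the atoms themselves, and every snapshot costs a full experimental cycle. Existing protocols based on density waves and occupation measurements need of order $\epsilon^{-2}$ snapshots for precision $\epsilon$, and they rely on a good initial guess or on a generic Hamiltonian. Here, we show that a static, uniform tilt removes these limitations. For free fermions on $N$ sites in any dimension, $O(\log(N/\epsilon))$ snapshots of one charge-density wave determine all potential differences to precision $\epsilon$. The guarantee holds for every potential with bounded differences, needs no initial guess, and tolerates constant preparation and readout errors. The total evolution time is Heisenberg limited, which we prove to be impossible on long untilted chains. With dilute density waves, polylogarithmically many snapshots suffice for interacting bosons or fermions, even if neither the hopping nor the interaction is known.

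## I. Introduction and motivation

Quantum gas microscopes allow experimenters to project a potential onto a Hubbard lattice and to image the resulting dynamics site by site. The projected pattern has structure near the diffraction limit, so the atoms experience a potential that differs systematically from the programmed one. This difference must be measured before it can be corrected. Since an experimental cycle takes seconds, the main cost of doing so is the number of snapshots.

Kumar and Malz [1] proposed to infer the potential of a free-fermion chain from snapshots taken after a quench. Their rigorous protocol needs an initial state with coherence on every bond, which they suggest preparing with a linear potential, and it uses $\epsilon^{-2}\,\mathrm{polylog}(1/\epsilon)$ snapshots. Their second protocol starts from a charge-density wave and fits the densities by gradient descent. It works well numerically when initialized near the solution, but has no guarantee. For a related class of qubit Hamiltonians, Gong *et al.* [2] proved that computational-basis experiments determine generic instances, up to gauge, in $\tilde O(\mathrm{poly}(N)/\epsilon^2)$ runs.

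The Heisenberg limit, a total evolution time of order $1/\epsilon$, can be reached with interleaved pulses or local mode mixing [3–5], and some form of control is needed in general [6]. Closest to our work are the protocols of Brahmachari *et al.* [7] and Shin *et al.* [8], which use static fields to turn Hamiltonian learning into frequency estimation followed by a stable inversion. The former treats a constant number of qubits. The latter learns all coefficients of a local qubit Hamiltonian in $d$ dimensions, using $O(\log^{d+2}(1/\epsilon)\log^2N)$ runs and total time $O(\log^d(1/\epsilon)\log^2N/\epsilon)$. Both need fields that are set individually on each site, together with preparation and measurement in several bases. For lattice atoms, these would require the very site-resolved potentials that we wish to calibrate, as well as superpositions of different atom numbers.

We show that, for the task of learning the potential, a uniform tilt can replace these resources and gives better scaling. Our main protocol

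1. uses one charge-density wave, a static tilt, and occupation snapshots;
2. provably converges for every potential with bounded differences;
3. needs $O(\log(N/\epsilon))$ snapshots or, with a different schedule, total time $O(\log N/\epsilon)$;
4. has no error floor under sufficiently small constant preparation and readout errors;
5. in the absence of such errors, needs $O(\log N/\epsilon^2)$ snapshots if runs are limited to constant duration.

In one dimension, the tilt is independent of both $N$ and $\epsilon$. A second protocol handles unknown hopping and on-site interactions; the extension to interacting systems was left open in Ref. [1].

We build on several known ideas. Wannier–Stark localization [9] is known to survive bounded potentials (see Ref. [10] and references therein), and it has been proposed for sensing the gradient itself [11]. Double-well oscillations have been used to map superlattice offsets [12]. We estimate frequencies by randomized Fourier estimation [13] and by the doubling schedule of robust phase estimation [14]. We bound derivatives through complex parameters, as in Ref. [8], and remove a bias by Chebyshev interpolation, as has been done for Trotter errors [15].

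## II. Setting

We consider spinless fermions on a box $\Lambda\subset\mathbb Z^d$ with $N\ge2$ sites and open boundaries,

$$
H=\sum_{b=(x,y)}\left(h_bc_x^\dagger c_y+\text{h.c.}\right)+\sum_x(v_x+f\cdot x)\,n_x=\mathbf c^\dagger\cdot\mathcal H\cdot\mathbf c .
\tag{1}
$$

Each bond $b=(x,y)$ points along a positive lattice direction, and $h/2\le|h_b|\le h$. We write $\mathcal H=K+D$ for the hopping and diagonal parts, $U(t)=e^{-i\mathcal Ht}$, and $|x|$ for the $\ell^1$ norm.

Only the differences $\Delta_b=(\nabla v)_b=v_y-v_x$ are observable. We assume only that $v$ lies in

$$
\mathcal V=\{u:\|\nabla u\|_\infty\le W\}.
$$

The task is to estimate every $\Delta_b$ to within $\epsilon\le W$, with overall failure probability at most $\delta\le1/2$.

The tilt $f$ is known. To probe the bonds along one axis, we give $f$ the component $F$ along that axis and the components $4rF,(4r)^2F,\dots$ along the remaining ones. The integer $r\ge2$ is fixed below. For $d=1$ we simply have $f=F$. This choice ensures

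$$
|f\cdot z|\ge F|z|\qquad\text{for }|z|\le2r .
\tag{2}
$$

Indeed, equality holds along the probed axis. For any other $z$, the largest tilt component that contributes is $(4r)^kF$ with $k\geq1$, so $|f\cdot z|\ge[(4r)^k-2r(4r)^{k-1}]F\ge2rF$.

Throughout, $c$, $C$ and all implied constants depend only on $d$. We take

$$
F\ge F_0=C_0(h+W),\qquad\kappa=h/F,
$$

where $C_0\ge20$ is a sufficiently large constant.

The intended initial state is the checkerboard charge-density wave. We say that the experiment has *error $\eta$* if each bond has its intended initial occupations with probability at least $1-\eta$, and is misread with probability at most $\eta$. Apart from this, the initial state is arbitrary, and errors may be correlated across the lattice. Runs are independent repetitions of the same experiment.

Some symmetry breaking such as the tilt is unavoidable. For $f=0$ and real hopping, the matrix $Q=\mathrm{diag}((-1)^{|x|})$ gives $U_{-v}(t)=Q\,\overline{U_v(t)}\,Q$. Starting from a Fock state, $v$ and $-v$ therefore produce identical snapshot statistics. This is an instance of the time-reversal gauge of Ref. [2].

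## III. Learning the applied potential

We give two protocols. The first is for free fermions with known hopping. The second costs a polylogarithmic factor more, but needs neither assumption.

### A. Protocol for known hopping

For $b=(x,y)$, let $B=\{z\in\Lambda:|z-x|\le r\}$, and let $\mathcal H_B$ be the restriction of $\mathcal H$ to $B$. We show below that $\mathcal H_B$ has an eigenvalue $E_z$ close to each diagonal entry $D_z$. The *bond frequency*

$$
G_b(v)=E_y-E_x
$$

is close to $F+\Delta_b$, and it can be computed for any trial potential. The protocol has three steps.

1. For each axis, apply the corresponding tilt and take snapshots at independent times $t_m$, drawn uniformly from $[0,T]$.

2. For each bond along that axis, set $Y_m=1$ if its two occupations appear exchanged in snapshot $m$, and $Y_m=0$ otherwise. Let $\hat G_b$ maximize

$$
\Big|\sum_mY_me^{i\omega t_m}\Big|\quad\text{over}\quad\omega\in\tfrac{2\pi}{T}\mathbb Z\cap\big[\tfrac F2,\tfrac{3F}2\big].
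\tag{3}
$$

3. Starting from $u^0=0$, iterate

$$
u^{k+1}\in\operatorname*{arg\,min}_{u\in\mathcal V}\big\|\nabla u-\nabla u^k-\hat G+G(u^k)\big\|_\infty .
\tag{4}
$$

Equation (4) is a linear program. On a chain, it amounts to clipping each difference to $[-W,W]$.

**Theorem 1.** *Let $r=\lceil\log(F/\epsilon)\rceil+C$. For every $v\in\mathcal V$, each of the following yields $\|\nabla\hat v-\nabla v\|_\infty\le\epsilon$ with probability at least $1-\delta$.*

*(a) For $\eta\le c\kappa^2$, the protocol above with $T=50/\epsilon$ and*

$$
M=O\!\left(\kappa^{-2}\log\frac{NF}{\epsilon\delta}\right)
$$

*snapshots.*

*(b) For $\eta\le c\kappa^2$, a doubling schedule with total evolution time $O(\kappa^{-2}\epsilon^{-1}\log(N/\delta))$.*

*(c) For $\eta=0$ and any limit $T\in[C/F,\,50/\epsilon]$ on the duration of a run, a refined protocol with*

$$
M=O\!\left(\kappa^{-2}\left[\log\frac{NFT}{\delta}+\frac{\log(N/\delta)}{\epsilon^2T^2}\right]\right).
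$$

*All experiments are non-adaptive. The postprocessing is polynomial in $N$, $F/\epsilon$ and $M$, and nearly linear in $N$ for $d=1$.*

### B. Protocol for unknown hopping and interactions

Now let the atoms be bosons, or fermions with spin, and add to Eq. (1) any on-site interaction that vanishes on empty and singly occupied sites. Hopping and potential do not depend on spin. Neither the interaction nor the $h_b$ are known, apart from the bounds $h/2\le|h_b|\le h$.

We make two changes. First, we start from the $L^d$ translates of a density wave with period $L=2r+1$ along every axis. If an atom starts at $x$, then $Y_m$ for the bond $(x,y)$ is the recorded occupation of $y$. Each atom may be missing with probability up to $1/2$. Each site may be misread with probability up to $1/4$, at a rate that depends only on the site and its true occupation.

Second, we measure at an even number $\ell$ of tilts of both signs and extrapolate to infinite tilt:

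$$
F_k=\frac{4F_0}{\cos\theta_k},\qquad\theta_k=\frac{(2k-1)\pi}{2\ell},\qquad k=1,\dots,\ell,
$$

$$
\hat\Delta_b=\sum_{k=1}^\ell\mu_k\big[\hat G_b(F_k)-F_k\big],\qquad\mu_k=\frac{(-1)^{\ell/2+k}}{\ell}\tan\theta_k .
\tag{5}
$$

For $F_k<0$, we use $|F_k|$ in Eq. (3) and give $\hat G_b$ a minus sign. This estimator involves no model of the dynamics.

**Theorem 2.** *With $\ell=O(\log(F_0/\epsilon))$, $r=O(\log(NF_0/\epsilon))$ and $T=O(\epsilon^{-1}\log\ell)$, Eq. (5) gives $\max_b|\hat\Delta_b-\Delta_b|\le\epsilon$ with probability at least $1-\delta$, using*

$$
M=O\!\left((F_0/h)^4\log^{d+5}\frac{NF_0}{\epsilon\delta}\right)
$$

*snapshots. The bound does not depend on the interaction strength.*

## IV. Performance analysis

We first show that each bond oscillates at essentially one frequency, then prove the two theorems, and finally derive lower bounds.

### A. Effect of the tilt

For matrices on $B$, we use the submultiplicative norms

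$$
\|X\|_{(s)}=\max_{z'}\sum_ze^{s|z-z'|}|X_{zz'}|,\qquad s=0,1 .
$$

**Lemma 1.** *Let $D$ be a complex diagonal matrix on $B$ with $|D_z-D_{z'}|\ge F/2$ for $z\ne z'$. Then $D+K=\Phi E\Phi^{-1}$, where $E$ is diagonal and $\Phi=1+A$ with $A_{zz}=0$. Moreover,*

$$
\|A\|_{(1)}=O(\kappa),\qquad A_{zz'}=\frac{K_{zz'}}{D_{z'}-D_z}+O(\kappa^2),\qquad\Sigma_z:=E_z-D_z=O(\kappa^2F).
$$

*Both $A$ and $E$ are analytic in $D$.*

*Proof.* The diagonal of $(D+K)\Phi=\Phi E$ gives $\Sigma_z=(KA)_{zz}$. The off-diagonal entries give

$$
A_{zz'}=\frac{K_{zz'}+(KA)_{zz'}-A_{zz'}(KA)_{z'z'}}{D_{z'}-D_z}.
\tag{6}
$$

Put $\varrho=4\|K\|_{(1)}/F\le8ed\kappa$, which is at most $1/2$ for large $C_0$. On the ball $\|A\|_{(1)}\le\varrho$, the right-hand side of Eq. (6) has norm at most $\frac\varrho2(1+\varrho+\varrho^2)\le\varrho$. Its Lipschitz constant there is at most $\frac\varrho2(1+2\varrho)\le\frac12$.

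Hence there is a fixed point. It is analytic, being the uniform limit of the iterates starting from $A=0$. The matrix $\Phi$ is invertible because $\|A\|_{(1)}<1$, and the estimates follow from Eq. (6). ∎

Next, let $P$ be the diagonal projector onto the initially occupied sites. Suppose that one end $p$ of the bond $b$ is occupied and the other end $q$ is empty. Define

$$
\Gamma=e^{-i\mathcal H_Bt}Pe^{i\mathcal H_Bt},\qquad S_b(t)=(1-\Gamma_{pp})\Gamma_{qq}+\Gamma_{pq}\Gamma_{qp}.
\tag{7}
$$

For a real potential, Wick's theorem shows that $S_b(t)=\langle(1-n_p)n_q\rangle$ is the exchange probability in the system restricted to $B$. Equation (7) also continues $S_b$ analytically to complex potentials.

**Lemma 2.** *Consider the potential $u+\zeta w$, where $u\in\mathcal V$, $w$ is real with $\|\nabla w\|_\infty\le1$, and $\zeta\in\mathbb C$ with $|\zeta|\le F/8$. Then*

$$
G_b(u)=F+(\nabla u)_b+O(\kappa^2F),\qquad\partial_\zeta G_b=(\nabla w)_b+O(\kappa^2).
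\tag{8}
$$

*If $t$ is real and $|\zeta t|\le1$, then*

$$
S_b(t)=a_b\,(1-\cos G_bt)+O(\kappa^3),\qquad a_b=\frac{2|h_b|^2}{(D_y-D_x)^2}.
\tag{9}
$$

*The error terms are uniform in $t$, $r$ and $N$.*

*Proof.* For $|\zeta|\le F/4$ and distinct $z,z'\in B$, Eq. (2) gives

$$
|D_z-D_{z'}|\ge(F-W-|\zeta|)\,|z-z'|\ge F/2 .
$$

By Lemma 1, $\Sigma_z$ is analytic and $O(\kappa^2F)$ on this disk. Cauchy's estimate then gives $\partial_\zeta\Sigma_z=O(\kappa^2)$ for $|\zeta|\le F/8$, which proves Eq. (8).

At $\zeta=0$ the eigenvalues are real. For $|\zeta t|\le1$ we therefore have

$$
|t\,\mathrm{Im}(E_z-E_{z'})|\le|z-z'|+O(\kappa^2).
$$

It follows that the map $X\mapsto X(t)=e^{-iEt}Xe^{iEt}$ obeys $\|X(t)\|_{(0)}\le C\|X\|_{(1)}$.

Take $X=[P,A]$. Then $\Phi^{-1}P\Phi=P+X+O(\kappa^2)$ in $\|\cdot\|_{(1)}$. Conjugating first with $e^{-iEt}$ and then with $\Phi$ gives

$$
\Gamma=P+X(t)-X+O(\kappa^2)
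$$

in $\|\cdot\|_{(0)}$. The diagonal of $X$ vanishes, so $(1-\Gamma_{pp})\Gamma_{qq}=O(\kappa^4)$. Furthermore, $X_{pq}=A_{pq}$ and $X_{qp}=-A_{qp}$, so

$$
\Gamma_{pq}\Gamma_{qp}=-2A_{pq}A_{qp}(1-\cos G_bt)+O(\kappa^3).
$$

By Lemma 1, $-2A_{pq}A_{qp}=a_b+O(\kappa^3)$. Since $\cos G_bt$ is bounded, Eq. (9) follows. ∎

For $u\in\mathcal V$ and large $C_0$, we thus have $G_b\in[0.9F,1.1F]$ and $\kappa^2/3\le a_b\le3\kappa^2$.

### B. Effect of system size and experimental errors

**Lemma 3.** *Let $0\le t\le T$ and $FTe^{-r}\le1$. For $\eta=0$, the probability of $Y=1$ on the full lattice is $S_b(t)+O(\kappa^2FTe^{-r})$. An error $\eta$ changes this probability by $O(\kappa^3+\kappa\sqrt\eta+\eta)$.*

*Proof.* By Lemma 1, $U_B(s)=e^{-i\mathcal H_Bs}$ equals $e^{-iEs}+O(\kappa)$ in $\|\cdot\|_{(1)}$ for all real $s$. For $z\in\{x,y\}$, the part of $U_B(s)|z\rangle$ at distance $r$ from $x$ therefore has norm $O(\kappa e^{-r})$. Only this part can hop out of $B$, so

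$$
\|(\mathcal H-\mathcal H_B)U_B(s)|z\rangle\|=O(\kappa he^{-r})=O(\kappa^2Fe^{-r}).
\tag{10}
$$

Duhamel's formula gives $\|[U(\pm t)-U_B(\pm t)]|z\rangle\|=O(\kappa^2FTe^{-r})$. The entries of $\Gamma$ in Eq. (7) are matrix elements of $P$ between such vectors. This proves the first claim.

For the second claim, the same bounds allow us to write the Heisenberg operators of the full system as

$$
c_q(t)=U_{qq}c_q+U_{qp}c_p+\tilde c,\qquad c_p^\dagger(t)=\overline{U_{pp}}\,c_p^\dagger+O(\kappa).
$$

Here $\tilde c$ is a linear combination of annihilation operators on other sites, and both $|U_{qp}|$ and $\|\tilde c\|$ are $O(\kappa)$.

Let $\Pi=n_p(1-n_q)$. We have $c_q\Pi=0$ and $c_p^\dagger\tilde c\,\Pi=-\tilde c\,c_p^\dagger\Pi=0$. Hence, in operator norm,

$$
c_p^\dagger(t)c_q(t)\,\Pi=\overline{U_{pp}}\,U_{qp}\,\Pi+O(\kappa^2).
$$

Let $\psi$ purify the initial state, so that $\|(1-\Pi)\psi\|\le\sqrt\eta$. The exchange probability is the square of

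$$
\|c_p^\dagger(t)c_q(t)\psi\|=|U_{pp}U_{qp}|+O(\kappa^2+\sqrt\eta).
$$

This also holds for the ideal state, with $\eta=0$. Squaring and subtracting gives the stated bound, and readout errors add at most $\eta$. ∎

### C. Sample complexity and global convergence

**Lemma 4.** *Let $G\in[0.9F,1.1F]$ and $FT\ge100$. Suppose that $Y\in\{0,1\}$ satisfies*

$$
\big|\Pr(Y=1\,|\,t)-s_0+a\cos Gt\big|\le a/20\qquad(0\le t\le T)
$$

*for constants $s_0$ and $a>0$. Maximize Eq. (3) over a subset $\Omega$ of the grid that contains a point within $\pi/T$ of $G$. Then $|\hat G-G|\le12/T$ with probability at least $1-\delta'$, provided that the number of samples is at least*

$$
C\,\frac{a+\mathbb EY}{a^2}\,\log\frac{4|\Omega|}{\delta'} .
$$

*Proof.* Let $Z(\omega)$ be the sample mean of $Ye^{i\omega t}$. These variables have modulus at most one and second moment $\mathbb EY$. By Bernstein's inequality and a union bound, $|Z-\mathbb EZ|\le a/20$ on all of $\Omega$, with probability at least $1-\delta'$.

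On the grid, the constant $s_0$ contributes nothing to $\mathbb EZ$. The component oscillating at $\omega+G$ contributes at most $a/(FT)\le a/100$, and the bias at most $a/20$. With $\mathrm{sinc}\,x=\sin x/x$, we obtain

$$
\left|\frac2a|Z(\omega)|-\Big|\mathrm{sinc}\frac{(\omega-G)T}{2}\Big|\right|\le0.22 .
$$

At the nearest grid point, $2|Z|/a\ge2/\pi-0.22>0.41$. If $|\omega-G|\ge12/T$, then $2|Z|/a\le1/6+0.22<0.39$. ∎

**Lemma 5.** *Let $\mathcal C\subset\mathcal V$ contain $v$. Let $\Psi$ map potentials to functions on bonds, with*

$$
\|\Psi(u)-\Psi(u')-\nabla(u-u')\|_\infty\le\tfrac14\|\nabla(u-u')\|_\infty\qquad(u,u'\in\mathcal C),
\tag{11}
$$

*and let $\|\hat\Psi-\Psi(v)\|_\infty\le\xi$. Run the iteration (4) with $(\mathcal C,\Psi,\hat\Psi)$ in place of $(\mathcal V,G,\hat G)$, from any starting point in $\mathcal C$. Then $e_k=\|\nabla(u^k-v)\|_\infty\le4\xi+2^{1-k}W$.*

*Proof.* By Eq. (11), the target $\gamma=\nabla u^k+\hat\Psi-\Psi(u^k)$ lies within $e_k/4+\xi$ of $\nabla v$. Since $v$ is feasible, $\nabla u^{k+1}$ is at least as close to $\gamma$. Hence $e_{k+1}\le e_k/2+2\xi$, and $e_0\le2W$. ∎

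*Proof of Theorem 1(a).* Let $100/F\le T\le50/\epsilon$. By Lemmas 2 and 3,

$$
\Pr(Y=1\,|\,t)=a_b(1-\cos G_bt)+O\big(\kappa^3+\kappa\sqrt\eta+\eta+\kappa^2FTe^{-r}\big).
$$

The error is at most $a_b/20$ once $C_0$ and the constant in $r$ are large and $\eta/\kappa^2$ is small. Also $\mathbb EY=O(\kappa^2)$.

We apply Lemma 4 with $|\Omega|=O(FT)$ and $\delta'=\delta/(dN)$. It shows that $O(\kappa^{-2}\log(NFT/\delta))$ snapshots give all bond frequencies to within $\xi=12/T$.

Integrating Eq. (8) along segments in the convex set $\mathcal V$ shows that $\Psi=G$ satisfies Eq. (11). After $O(\log(2+WT))$ iterations, Lemma 5 gives

$$
\|\nabla(\hat v-v)\|_\infty\le50/T .
\tag{12}
$$

Setting $T=50/\epsilon$ proves the claim.

As for the postprocessing, each iteration requires eigenvalues of $O(N)$ matrices of size $O(r^d)$ and one linear program. The search in Eq. (3) costs $O(MFT)$ per bond. ∎

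*Proof of Theorem 1(b).* Keep $T=50/\epsilon$ and use stages with $T_j=2^{j-j_*}T$ for $j=0,\dots,j_*$, where $100\le FT_0<200$. The first grid has $O(1)$ points. At stage $j\ge1$, search only within $28/T_j$ of the previous estimate. If the previous stage succeeded, these $O(1)$ grid points include one within $\pi/T_j$ of $G_b$.

Allow each bond the failure probability $2^{j-j_*-1}\delta/(dN)$ at stage $j$. By Lemma 4, this stage needs $M_j=O(\kappa^{-2}[\log(N/\delta)+j_*-j])$ snapshots. Therefore $\sum_jM_jT_j=O(\kappa^{-2}T\log(N/\delta))$. The inversion is unchanged. ∎

### D. Effect of a limited evolution time

*Proof of Theorem 1(c).* First obtain an estimate $\bar v$ obeying Eq. (12), which accounts for the first term in $M$. The true potential then lies in the convex set

$$
\mathcal C=\{u\in\mathcal V:\|\nabla(u-\bar v)\|_\infty\le50/T\}.
$$

Let $\beta\le1/8$ be a small constant and suppose $FT\ge\max\{100,\beta^{-2}\}$. Take further snapshots at the two times $\beta T$ and $\beta T+\pi/(2F)$, both of which lie in $[\beta T,2\beta T]$. The corresponding phases $G_b(\bar v)t$ differ by an angle in $[0.45\pi,0.55\pi]$. So for each bond, one of these times, $t_b$, has $|\sin(G_b(\bar v)t_b)|\ge1/2$. Define

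$$
\sigma_b=a_b(\bar v)\,t_b\sin\big(G_b(\bar v)t_b\big),\qquad\Psi_b(u)=S_b(t_b;u)/\sigma_b ,
$$

and note that $|\sigma_b|\ge\kappa^2\beta T/6$.

We now verify Eq. (11). Since $1/t_b\le\beta F\le F/8$, the remainder in Eq. (9) is analytic and $O(\kappa^3)$ on the disk $|\zeta|\le1/t_b$. By Cauchy's estimate, its derivative at zero is $O(\kappa^3t_b)$. Using Eq. (8) and $\partial_\zeta a_b=O(\kappa^2/F)$, we find

$$
\partial_\zeta S_b(t_b;u+\zeta w)\big|_{\zeta=0}=a_b(u)\,t_b\sin\big(G_b(u)t_b\big)(\nabla w)_b+O\big(\kappa^2t_b(\kappa+\beta)\big).
$$

As $u$ ranges over $\mathcal C$, the phase $G_b(u)t_b$ varies by $O(\beta)$, and $a_b(u)$ varies by $O(\kappa^2\beta^2)$. Thus $\partial_\zeta\Psi_b=(\nabla w)_b+O(\kappa+\beta)$, which gives Eq. (11) for small $\beta$ and large $C_0$.

Let $\hat\Psi_b$ be the empirical mean of $Y$ at time $t_b$, divided by $\sigma_b$. To reach $\xi\le\epsilon/5$, it suffices that this mean be within $\beta\kappa^2\epsilon T/30$ of $S_b(t_b;v)$. By Lemma 3 and the choice of $r$, truncation to $B$ uses at most half of this allowance. Since $\mathbb EY=O(\kappa^2)$ and $\epsilon T\le50$, Bernstein's inequality covers the other half with $O(\kappa^{-2}(\epsilon T)^{-2}\log(N/\delta))$ snapshots. Lemma 5 completes the proof. ∎

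### E. Unknown hopping and interactions

*Proof of Theorem 2.* We first remove the interaction. The balls $B_x$ of radius $r$ around the initially occupied sites are disjoint. Consider the trial state $\tilde\psi(t)$ with one atom in each orbital $U_{B_x}(t)|x\rangle$. It has no multiply occupied site, so the interaction annihilates it.

Therefore $(H-i\partial_t)\tilde\psi$ is a sum of at most $N$ terms, in each of which one orbital is replaced by the vector in Eq. (10). Each term has at most $\sqrt2$ times the norm of that vector, where the factor accounts for Bose enhancement. By Duhamel's formula, the true state is within $O(N\kappa^2|F|Te^{-r})$ of $\tilde\psi(t)$, whatever the interaction. The same holds if some atoms are missing.

In the trial state, the occupation of $y$ is $|\langle y|U_{B_x}(t)|x\rangle|^2$. This equals Eq. (7) for $P=|x\rangle\langle x|$, so Lemma 2 applies. Missing atoms and readout errors add a constant to the signal and multiply it by a constant of at least $1/4$.

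Choose $r=\lceil\log(NT\max_k|F_k|)\rceil+C$, the same for all tilts. Then Lemma 4 applies with $a\ge\kappa^2/12$ and $\mathbb EY\le1$. For each axis, pattern and tilt, it gives accuracy $12/T$ from $O((F_k/h)^4\log(N\ell|F_k|T/\delta))$ snapshots.

It remains to bound the extrapolation error. At fixed $r$, let the tilt be complex and put $\lambda=1/F$. For $|F|\ge F_0$, Eq. (2) still gives $|D_z-D_{z'}|\ge|F|/2$. By Lemma 1,

$$
g(\lambda)=G_b-F=\Delta_b+\Sigma_y-\Sigma_x
$$

is analytic for $0<|\lambda|\le1/F_0$, with $g(\lambda)-\Delta_b=O(h^2|\lambda|)$. The singularity at zero is removable, and $g(0)=\Delta_b$.

The $\mu_k$ are the Lagrange weights that evaluate, at zero, the polynomial interpolant through the Chebyshev nodes $\lambda_k=1/F_k$. They sum to one. Since $|\lambda_k|\le1/(4F_0)$, Hermite's remainder formula on the circle $|\lambda|=1/F_0$ gives

$$
\Big|\Delta_b-\sum_k\mu_kg(\lambda_k)\Big|\le\max_{|\lambda|=1/F_0}\left[|g(\lambda)-\Delta_b|\prod_k\frac{|\lambda_k|}{|\lambda-\lambda_k|}\right]=O(h\,3^{-\ell}).
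$$

Finally, $|\cos\theta_k|\ge|2k-1-\ell|/\ell$, where $2k-1-\ell$ is odd. Hence

$$
\sum_k|\mu_k|=O(\log\ell),\qquad\max_k|F_k|\le4\ell F_0,\qquad\sum_kF_k^4=O(\ell^4F_0^4).
$$

The total error is $O(h3^{-\ell}+T^{-1}\log\ell)$, which is at most $\epsilon$ for the stated $\ell$ and $T$. Summing over the $d$ axes, $L^d$ patterns and $\ell$ tilts gives $M$. ∎

For free fermions with unknown hopping, we may instead feed the checkerboard frequencies of Sec. IV C into Eq. (5). The same argument then needs only $O((F_0/h)^2\log^3(NF_0/\epsilon\delta))$ snapshots, provided that $\eta\le c(h/\ell F_0)^2$.

### F. Lower bounds

We return to Eq. (1) and consider protocols whose runs each consist of preparation, uninterrupted evolution and measurement. The settings may be chosen adaptively, and resources are counted in the worst case. Parts (a) and (b) below are standard arguments. Part (c) shows what is lost without the tilt.

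**Theorem 3.** *Let $\epsilon\le W/3$, and suppose that a protocol succeeds with probability at least $2/3$ for every $v\in\mathcal V$.*

*(a) For any tilts, initial states and measurements, the total evolution time is at least $c/\epsilon$. If runs last at most $T$, then $M\ge c/(\epsilon T)^2$.*

*(b) If the measurements are occupation snapshots, then $M\ge\frac12\log_2(W/3\epsilon)-1$.*

*(c) Consider an untilted chain with $h_b=h$, $\epsilon\le h/2$ and $N\ge C(h/\epsilon)^2$. If the initial states are Slater determinants, then for any measurements the total evolution time is at least $ch/[\epsilon^2\log(h/\epsilon)]$.*

*Proof.* For (b), take the potentials with values in $3\epsilon\mathbb Z\cap[0,W]$ that vanish at a fixed site. There are at least $(W/3\epsilon)^{N-1}$ of them, and the protocol must identify each one. There are at most $2^{NM}$ records, so $2^{NM}\ge\frac23(W/3\epsilon)^{N-1}$, which gives the claim.

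For (a) and (c), the protocol must distinguish $v=0$ from a potential equal to $3\epsilon$ on one site $p$ and zero elsewhere. The Bhattacharyya overlap of the two distributions of records is then at most $\sqrt{8/9}<0.95$.

Suppose that, in every run of duration $t$, the two final states have overlap at least $1-\varphi(t)$. Measurement cannot decrease the overlap. Induction over the runs then shows that the records have overlap at least $1-\max\sum_m\varphi(t_m)$, with the maximum taken over adaptive histories. Consequently,

$$
\max\sum_m\varphi(t_m)\ge1/20 .
\tag{13}
$$

The two many-body propagators differ by at most $3\epsilon t$ in norm. We may thus take $\varphi(t)=(3\epsilon t)^2/2$, and (a) follows.

For (c), let $p$ be the central site. We may assume that the total time is at most $c_1h/\epsilon^2$ for a small constant $c_1$, since otherwise we are done. Write $R_v(s)=\langle p|U_v(s)|p\rangle$.

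On the infinite chain, $R_0(s)$ is the Bessel function $J_0(2hs)$. On the finite chain, the Taylor coefficients agree with those of $J_0(2hs)$ up to order $N/2-1$. For the stated $N$ and times, the remaining terms sum to $O(e^{-N/2})$. Hence $|R_0(s)|\le C(1+h|s|)^{-1/2}$, and on $[0,t]$,

$$
\|R_0\|_{L^1}\le C\sqrt{t/h},\qquad\|R_0\|_{L^2}^2\le C\log(1+ht)/h .
$$

Duhamel's formula reads

$$
U_v(t)-U_0(t)=-3i\epsilon\int_0^tU_0(t-s)|p\rangle\langle p|U_v(s)\,ds .
\tag{14}
$$

Its $(p,p)$ entry is $R_v=R_0-3i\epsilon\,R_0*R_v$. For small $c_1$ we have $3\epsilon\|R_0\|_{L^1}\le1/2$, so Young's inequality gives $\|R_v\|_{L^2}\le2\|R_0\|_{L^2}$. Taking the Hilbert–Schmidt norm of Eq. (14),

$$
\|U_v-U_0\|_{\rm HS}^2=9\epsilon^2\int_0^t\!\!\int_0^tR_0(s'-s)R_v(s-s')\,ds\,ds'\le C\,\frac{\epsilon^2t}{h}\log\frac h\epsilon .
$$

For a Slater determinant with orbital projector $P$, the squared overlap of the final states is $\prod_j(1-s_j^2)$, where the $s_j$ are the singular values of $(1-P)U_0^\dagger U_vP$. This is at least $1-\|U_v-U_0\|_{\rm HS}^2$. We may therefore use the last bound as $\varphi(t)$ in Eq. (13), which proves (c). ∎

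## V. Implication and Outlook

A uniform tilt converts the calibration of a potential into the parallel measurement of one frequency per bond. This lowers the number of snapshots from order $\epsilon^{-2}$ to order $\log(N/\epsilon)$, and replaces a nonconvex fit by a globally convergent iteration.

At fixed $\kappa$ and $\delta$, Theorem 3 shows that the snapshot count in Theorem 1(a) is optimal whenever $N$ is at most polynomial in $1/\epsilon$. It also shows that the time in Theorem 1(b) and the trade-off in Theorem 1(c) are optimal up to a factor $\log N$, for every run duration $T$. For Theorem 1(c), this uses both lower bounds on $M$. Without the tilt, the total time on long chains is nearly quadratically larger.

Our results concern scaling. We have not optimized the constants or performed simulations, and we do not claim an advantage over the numerical fit of Ref. [1] at percent-level accuracy. The analysis assumes the single-band model, a calibrated tilt, and coherence over each run. For $d>1$, the transverse tilts grow polylogarithmically, unless transverse hopping is suppressed so that the lattice splits into chains. Unlike Ref. [8], we learn only the potential, and not a general local Hamiltonian.

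Two questions remain. It would be useful to determine the weakest tilt that permits Heisenberg scaling, since a weaker tilt gives a stronger signal. It is also open whether interacting atoms can be treated at half filling with the same scaling, which would remove the need for dilute initial states.
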